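\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\Ker}{Ker}

\title{Limits of the trivial bundle: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beauville determined the specializations of $\OO_C^2$ when the curve $C$ is Brill--Noether--Petri general or hyperelliptic. We give a simpler proof, which uses neither Brill--Noether loci nor special divisors on hyperelliptic curves. One explicit construction over the affine line produces all the bundles of the classification, as well as indecomposable limits on some special curves.
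\end{abstract}

\section{Introduction}

Let $C$ be a smooth connected complex projective curve of genus $g$. A rank 2 vector bundle on $C$ is a \emph{limit of} $\OO_C^2$, or simply a \emph{limit}, if it is the member $E_{\mathrm o}$ of an algebraic family of bundles $(E_b)_{b\in B}$, over a curve $B$, whose other members are all trivial. Beauville \cite{Be} classified the limits on Brill--Noether--Petri general curves and on hyperelliptic curves (Propositions \ref{general} and \ref{hyper} below), and found indecomposable limits on some other curves. Ballico \cite{Ba} has since obtained further existence and non-existence results, including examples in higher rank.

We give a more direct proof of this classification. To realize $L\oplus L^{-1}$ as a limit, Beauville deforms $L$ to a globally generated line bundle; on a general curve this rests on the dimension of the loci $W^r_d$. We keep $L$ fixed, and deal with all its base points by one elementary modification. To exclude other limits on a hyperelliptic curve, he uses the structure of its special linear systems; we push the bundle forward to $\PP^1$ and compare two Euler characteristics. The classification then needs only Riemann--Roch, Serre duality, semi-continuity and the splitting of vector bundles on $\PP^1$. The last section, on which the classification does not depend, obtains indecomposable limits from the same construction.

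\section{General curves}

The curve $C$ is \emph{Brill--Noether--Petri general} if the product map $H^0(N)\otimes H^0(K_C\otimes N^{-1})\to H^0(K_C)$ is injective for every line bundle $N$. We will use only the following classical consequence:
\begin{equation}\label{P}
H^1(N^2)=0\quad\text{for every line bundle $N$ with } h^0(N)\geq 2.\tag{P}
\end{equation}
Indeed, if $s,t\in H^0(N)$ are independent, a nonzero element $w$ of $H^0(K_C\otimes N^{-2})=H^1(N^2)^*$ would give the nonzero element $s\otimes tw-t\otimes sw$ of the kernel.

We begin with a construction valid on any curve. Its first step is the usual degeneration of an extension to a direct sum, as in \cite[Proposition 1]{Be}. The second is an elementary modification \cite{M} along the special fibre, the operation used by Langton \cite{L} for semi-stable reduction.

\begin{lem}\label{constr}
Let $M$ be a globally generated line bundle on $C$.
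\begin{itemize}
\item[\rm 1)] The bundle $M^{-1}\oplus M$ is a limit.
\item[\rm 2)] For any surjection $q:M^{-1}\oplus M\to L$ onto a line bundle, there is a limit $E$ with an exact sequence $0\to L\to E\to L^{-1}\to 0$.
\end{itemize}
\end{lem}

\begin{proof}
1) Two general sections of $M$ have no common zero, so they define an exact sequence
\begin{equation}\label{koszul}
0\to M^{-1}\xrightarrow{\ i\ }\OO_C^2\xrightarrow{\ p\ }M\to 0 .
\end{equation}
Pull it back to $C\times\Aff^1$, keeping the same notation, and let $\lambda$ be the coordinate on $\Aff^1$. The kernel $\FF$ of the surjection $(p,\lambda):\OO^2\oplus M\to M$ is a vector bundle. For $\lambda\neq0$ it projects isomorphically onto $\OO^2$, and for $\lambda=0$ it restricts to $\Ker p\oplus M=M^{-1}\oplus M$.

2) Let $\EE$ be the kernel of the composite map $\FF\to\FF/\lambda\FF=M^{-1}\oplus M\xrightarrow{\,q\,}L$. It coincides with $\FF$ where $\lambda\neq 0$. Near a point of $C\times\{0\}$, choose a basis $(x,y)$ of $\FF$ such that $x$ reduces modulo $\lambda$ to a generator of $\Ker q$; then $(x,\lambda y)$ is a basis of $\EE$. Thus $\EE$ is a vector bundle, and $E:=\EE/\lambda\EE$ is a limit. It contains $\lambda\FF/\lambda\EE\cong\FF/\EE=L$, with quotient $\EE/\lambda\FF=\Ker q\cong L^{-1}$.
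\end{proof}

\begin{prop}\label{exist}
Let $L$ be a line bundle on $C$. Then $L\oplus L^{-1}$ is a limit in each of the following cases:
\begin{itemize}
\item[\rm (a)] $L$ is globally generated;
\item[\rm (b)] $\deg L\geq g+1$;
\item[\rm (c)] $h^0(L)\geq 2$ and $C$ satisfies \eqref{P}.
\end{itemize}
\end{prop}

\begin{proof}
Case (a) is part 1) of the lemma. In the other cases $h^0(L)\geq 2$, and by (a) we may suppose that the base divisor $D$ of $|L|$ is nonzero. The bundle $M:=L(-D)$ is globally generated, and has the same sections as $L$. We claim that
\begin{equation}\label{van}
H^1(L\otimes M(-z))=0\quad\text{for every point $z$ of $D$.}
\end{equation}
In case (c) this space is a quotient of $H^1(M^2)=0$, since $M^2\subset L\otimes M(-z)$. In case (b), if it were nonzero, Serre duality would give an injection $M\to K_C\otimes L^{-1}(z)$. Then $h^1(L(-z))\geq h^0(M)=h^0(L(-z))$, whereas $\chi(L(-z))=\deg L-g>0$.

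By \eqref{van}, a general section $u$ of $L\otimes M$ vanishes at no point of $D$. The map $u:M^{-1}\to L$ is then onto along $D$, and the inclusion $M\to L$ is onto elsewhere. So $L$ is a quotient of $M^{-1}\oplus M$, and by part 2) of the lemma some extension of $L^{-1}$ by $L$ is a limit. This extension splits: we have $L\otimes M(-z)\subset L^2$, so $H^1(L^2)=0$ by \eqref{van}.
\end{proof}

In the opposite direction we need two observations (compare \cite[Remark 1]{Be}).

\begin{rem}\label{semi}
If $E$ is a limit, semi-continuity gives $h^0(E)\geq 2$ and $h^0(\det E)\geq 1$. As $\deg E=0$, the determinant of $E$ is trivial.
\end{rem}

\begin{rem}\label{alt}
Let $\varphi:G\to E$ be a nonzero map of rank 2 bundles, with $\deg G\geq 0$ and $\det E\cong\OO_C$. Then $\det\varphi$ is a section of a line bundle of degree $\leq 0$, so it vanishes nowhere or everywhere. Hence \emph{either $\varphi$ is an isomorphism, or it factors through a line subbundle $L$ of $E$}. In the second case $E/L\cong L^{-1}$, so $E\cong L\oplus L^{-1}$ as soon as $H^1(L^2)=0$.
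\end{rem}

\begin{prop}[{\cite[Proposition 2]{Be}}]\label{general}
Let $C$ be Brill--Noether--Petri general, or more generally satisfy \eqref{P}. For a rank $2$ bundle $E$ on $C$, there is equivalence between:
\begin{itemize}
\item[\rm (i)] $E$ is a limit;
\item[\rm (ii)] $\det E$ is trivial and $h^0(E)\geq2$;
\item[\rm (iii)] $E\cong L\oplus L^{-1}$, where the line bundle $L$ is trivial or has $h^0(L)\geq 2$.
\end{itemize}
\end{prop}

\begin{proof}
Proposition \ref{exist} gives (iii) $\Rightarrow$ (i), and Remark \ref{semi} gives (i) $\Rightarrow$ (ii). For (ii) $\Rightarrow$ (iii) we argue essentially as in \cite{Be}: apply Remark \ref{alt} to the map $\OO_C^2\to E$ defined by two independent sections. Either $E$ is trivial, or both sections lie in a line subbundle $L$; then $h^0(L)\geq 2$, and $E\cong L\oplus L^{-1}$ by \eqref{P}.
\end{proof}

\section{Hyperelliptic curves}

We now apply Remark \ref{alt} to a bundle coming from $\PP^1$. The argument is in the spirit of the classical Castelnuovo--Severi inequality.

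\begin{prop}[{\cite[Proposition 3]{Be}}]\label{hyper}
Let $\pi:C\to\PP^1$ be a double covering, and $H:=\pi^*\OO_{\PP^1}(1)$. A bundle on $C$ is a limit if and only if it is isomorphic to $H^k\oplus H^{-k}$ with $k\geq0$, or to $L\oplus L^{-1}$ with $L$ a line bundle of degree $\geq g+1$.
\end{prop}

\begin{proof}
These bundles are limits by Proposition \ref{exist}, (a) and (b).

Conversely, let $E=E_{\mathrm o}$ be a limit. Since $\pi$ is finite and flat, the $\pi_*E_b$ form an algebraic family of vector bundles on $\PP^1$. For $b\neq\mathrm o$ we have $\OO_{\PP^1}^2\subset\pi_*E_b$, so $\bigwedge^2\pi_*E_b$ has a nonzero section; by semi-continuity, so does $\bigwedge^2\pi_*E$. Now every vector bundle on $\PP^1$ is a direct sum of line bundles \cite{G}. Therefore $\pi_*E$ has a direct summand
\[F=\OO_{\PP^1}(k)\oplus\OO_{\PP^1}(\ell),\qquad\text{with }\ k\geq\ell\ \text{ and }\ k+\ell\geq0 .\]
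Apply Remark \ref{alt} to the map $\varphi:\pi^*F=H^k\oplus H^\ell\to E$ adjoint to the inclusion. If $\varphi$ is an isomorphism, then $\ell=-k$ and we are done. Otherwise $\varphi$ factors through a line subbundle $L$, which means that $F\subset\pi_*L$. These two bundles have rank 2, so the quotient is a torsion sheaf and
\[\deg L+1-g=\chi(\pi_*L)\geq\chi(F)=k+\ell+2\geq2 .\]
Thus $\deg L\geq g+1$. In particular $H^1(L^2)=0$, and $E\cong L\oplus L^{-1}$.
\end{proof}

\section{Indecomposable limits}

The extension given by Lemma \ref{constr} need not split. Computing its class when $L=M$, we recover \cite[Lemma 3]{Be}, which is proved there by means of a monad due to Str\o mme \cite{S}.

\begin{lem}\label{class}
Let $M$ be a globally generated line bundle, and $e\in H^1(M^{-2})$ the class of \eqref{koszul}. For every $u\in H^0(M^2)$, the extension of $M^{-1}$ by $M$ with class $u^2e\in H^1(M^2)$ is a limit.
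\end{lem}

\begin{proof}
In the proof of Lemma \ref{constr}, take $L=M$ and $q(c,m)=uc+m$, and identify $M^{-1}$ with $\Ker q$ by $c\mapsto(c,-uc)$. Choose splittings $\sigma_\alpha$ of $p$ on an open covering of $C$; then $\sigma_\alpha-\sigma_\beta=i\circ e_{\alpha\beta}$, where the cocycle $(e_{\alpha\beta})$ represents $e$. For a local section $c$ of $M^{-1}$,
\[\tau_\alpha(c):=\bigl(i(c)+\lambda\sigma_\alpha(uc),\,-uc\bigr)\]
is a section of $\FF$ which reduces modulo $\lambda$ to $(c,-uc)$. So it lies in $\EE$, and the $\tau_\alpha$ define local splittings of $E\to M^{-1}$. We have $\tau_\alpha(c)-\tau_\beta(c)=\lambda\,(i(e_{\alpha\beta}uc),0)$, and the isomorphism $\lambda\FF/\lambda\EE\cong M$ takes this to $q(e_{\alpha\beta}uc,0)=u^2e_{\alpha\beta}\,c$.
\end{proof}

The duality argument used for theta-characteristics in \cite[Proposition 5]{Be} applies equally well to plane curves, so both series of examples can be treated at once.

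\begin{prop}\label{indec}
Suppose that we are in one of the following situations:
\begin{itemize}
\item[\rm (a)] $C$ is a smooth plane curve of degree $d$, and $M=\OO_C(k)$ with $0<2k\leq d-3$;
\item[\rm (b)] $C$ is non-hyperelliptic of genus $\geq3$, and $M$ is globally generated with $M^2\cong K_C$.
\end{itemize}
Then there is a nonsplit extension $0\to M\to E\to M^{-1}\to0$ in which $E$ is an indecomposable limit.
\end{prop}

\begin{proof}
The product map
\[\mathsf S^2H^0(M^2)\otimes H^0(K_C\otimes M^{-2})\longrightarrow H^0(K_C\otimes M^2)\]
is onto. In case (a) this holds because $K_C=\OO_C(d-3)$, and every section of $\OO_C(n)$ is the restriction of a form of degree $n$. In case (b) it is Max Noether's theorem, which asserts that $\mathsf S^2H^0(K_C)\to H^0(K_C^2)$ is onto for $C$ non-hyperelliptic \cite[Ch.~III, \S2]{ACGH}. Hence $H^0(K_C\otimes M^2)$ is spanned by the products $u^2w$, with $u\in H^0(M^2)$ and $w\in H^0(K_C\otimes M^{-2})$.

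Since $\deg M>0$, the sequence \eqref{koszul} does not split. By Serre duality $e$ pairs nontrivially with some $u^2w$, so $u^2e\neq0$, and Lemma \ref{class} gives a nonsplit extension $E$ which is a limit. If $E$ were decomposable, we could write $E=N\oplus N^{-1}$ with $\deg N\geq0$. The projection $M\to N^{-1}$ would vanish for degree reasons, so the subbundle $M$ would be equal to $N$, and the extension would split.
\end{proof}

\begin{rem}
In case (b) we have $h^1(M^2)=1$, so $E$ is the only nonsplit extension of $M^{-1}$ by $M$; this is \cite[Proposition 5]{Be}. Case (a) contains \cite[Proposition 4]{Be}, where $0<4k<d$. The bound in (a) is sharp, since $H^1(\OO_C(2k))=0$ for $2k>d-3$. We claim no priority for this wider range; further examples of indecomposable limits are given in \cite{Ba}.
\end{rem}

\end{document}
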